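\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}

\newcommand{\BB}{{\cal B}}
\newcommand{\DD}{{\cal D}}

\begin{document}
\title{Highly connected bipartite spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thomassen conjectured in 1989 that every graph of sufficiently high
connectivity has a $k$-connected bipartite spanning subgraph. We show that
connectivity $O(k+\log \Delta)$ suffices, where $\Delta$ is the maximum
degree. This proves the conjecture, with a linear bound, for all graphs in
which $\log \Delta$ is at most a small constant times the connectivity.
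For general graphs on $n$ vertices it improves Yuster's bound
$O(k^2\log n)$ to $O(k+\log n)$, and determines the required connectivity
up to a constant factor for all $k \geq \log n$. The proof is based on
merging the components of random dominating sets in the bipartite double
cover of the graph.
\end{abstract}

\section{Keeping high connectivity in a bipartite subgraph}

A bipartite spanning subgraph with the maximum number of edges contains at
least half of each edge cut of the graph. Hence every
$(2k-1)$-edge-connected graph has a $k$-edge-connected bipartite spanning
subgraph. Thomassen \cite{Th} conjectured that vertex connectivity behaves
similarly, that is, that for some function $f$ every $f(k)$-connected
graph has a $k$-connected bipartite spanning subgraph.

For $n \geq 2k$, let $f(k,n)$ be the smallest connectivity that forces
such a subgraph in a graph on $n$ vertices. Delcourt and Ferber \cite{DF}
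proved that $f(k,n)=O(k^3\log n)$. Yuster \cite{Yu} improved this to
$O(k^2\log n)$, and showed that $f(k,n)=O(\sqrt{kn})$ when $k$ is linear
in $n$ or $k=\lfloor n^{\alpha} \rfloor$ with $1/3 \leq \alpha<1$. These
are the best estimates we are aware of. Here we obtain a bound which is
linear in $k$, and in which the maximum degree takes the place of the
number of vertices.

\begin{theo}
\label{t11}
There is an absolute constant $C$ so that every graph with maximum degree
$\Delta$ and connectivity at least $C(k+\ln \Delta)$ has a $k$-connected
bipartite spanning subgraph.
\end{theo}

Thus the conjecture holds, with $f(k)=2Ck$, for all graphs whose
connectivity is at least $2C\ln \Delta$. For example, every $d$-regular
$d$-connected graph has a bipartite spanning subgraph of connectivity
$\Omega(d)$, however many vertices it has. So does every connected
vertex-transitive graph of degree $d$, since its connectivity exceeds
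$2d/3$ \cite{Wa}. As $f(k,n) \geq k$, the theorem also gives the order of
magnitude of $f(k,n)$ for all but very small values of $k$.

\begin{coro}
\label{c12}
For all $n \geq 2k$, $f(k,n)=O(k+\log n)$. In particular,
$f(k,n)=\Theta(k)$ for $\ln n \leq k \leq n/2$.
\end{coro}

We do not prove the conjecture in full. When $k$ is fixed and $\Delta$ is
a power of $n$ our bound, like the earlier ones, is of order $\log n$.

Theorem \ref{t11} follows from a result about transversals. A {\em paired
graph} is a graph together with a partition of its vertices into pairs of
nonadjacent vertices. A {\em transversal} is a set containing exactly one
vertex of each pair.

\begin{theo}
\label{t13}
There is an absolute constant $C'$ so that every paired graph with maximum
degree $\Delta$ and connectivity at least $C'(k+\ln \Delta)$ has a
transversal that induces a $k$-connected subgraph.
\end{theo}

This is tight up to the value of $C'$, as shown in Section 4.

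Our starting point is the method used by Alon in \cite[Section 7]{Al} to
find small connected dominating sets (see also \cite{CWY}). One first
takes a random dominating set and then merges its components. By
domination a merge requires at most two new vertices, and one vertex may
merge many components at once. Censor-Hillel, Ghaffari and Kuhn \cite{CGK}
used the fact that in a highly connected graph each component has many
disjoint connectors of this kind to study the connectivity of random
induced subgraphs. Tight bounds for that problem, for connectivity
$\Omega(\log n)$, appear in \cite{CGGHK}. In our setting the connectors
exclude each other in pairs, and $n$ may be too large for any union bound.
The main step, carried out in Section 2, is to ensure the success of all
the merges by events to which the Local Lemma applies. Theorem \ref{t13}
is deduced in Section 3. None of the constants is optimized.

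\subsection{From transversals to bipartite subgraphs}

\begin{proof}[Proof of Theorem \ref{t11}, assuming Theorem \ref{t13}]
We may assume that $C' \geq 2$. Put $K=\lceil C'(k+\ln \Delta)\rceil$ and
let $G=(V,E)$ be $2K$-connected, with maximum degree $\Delta$.
\vspace{0.2cm}

\noindent
{\bf Case 1:}\, $G-X$ is bipartite for some set $X$ of fewer than $K$
vertices.

The graph $G-X$ is $K$-connected. Each $x \in X$ has more than
$K \geq 2k$ neighbors in it, and hence at least $k$ neighbors in one of
its two vertex classes. Place $x$ in the other class. Adding a vertex with
at least $k$ neighbors preserves $k$-connectivity, so this gives the
required subgraph.
\vspace{0.2cm}

\noindent
{\bf Case 2:}\, There is no such set $X$.

Let $\Gamma$ be the bipartite double cover of $G$. Its vertex set is
$V \times \{0,1\}$, and $(u,i)$ is adjacent to $(v,j)$ when $uv \in E$ and
$i \neq j$. It is a paired graph of maximum degree $\Delta$, with pairs
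$\{(v,0),(v,1)\}$. We claim that it is $K$-connected. Delete from it fewer
than $K$ vertices, and let $X$ be their projection to $V$. The graph $G-X$
is connected and not bipartite, so its double cover is connected. No
vertex of this double cover has been deleted, and every vertex of $\Gamma$
has a neighbor in it. This proves the claim.

By Theorem \ref{t13} some transversal of $\Gamma$ induces a $k$-connected
subgraph. The transversal splits $V$ into two classes, and the subgraph it
induces is isomorphic to the spanning subgraph of $G$ formed by the edges
between these classes.
\end{proof}

\section{Local conditions for connectivity}

In this section hypergraphs may have multiple edges, and their vertices
are called {\em nodes}. We show that a dense hypergraph has a part in
which the failure of a random subhypergraph to be connected is covered by
events suitable for the Local Lemma.

\begin{prop}
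\label{p21}
Let $r \geq 2$ be an integer, and let $\ell>0$ and $0<p \leq 1$ satisfy
$15\ell \leq r$ and $p\ell \geq 1000 \ln r$. Let $H$ be a hypergraph on a
nonempty set $N$ of nodes, with edges of sizes between $2$ and $r$, so that
\begin{equation}
\label{e21}
\sum_{e \in H}(|e|-1) \geq 15\ell |N|.
\end{equation}
Then there is a set $U \subseteq N$, $|U| \geq 2$, with the following
property.

Let $H_U$ be the set of edges having at least two nodes in $U$. For
$e \in H_U$, let $\omega_e$ be a random subset of $e$ that contains any
two given nodes of $e$ with probability at least $p$, and let $\lambda_e$
be uniform in $\{1,2\}$, where all these random variables are mutually
independent. Then there is a finite family $\BB$ of events, each
$B \in \BB$ being determined by the pairs $(\omega_e,\lambda_e)$ with $e$
in a nonempty set $v(B) \subseteq H_U$, so that:
\begin{enumerate}
\item
If no event of $\BB$ occurs, then the sets $\omega_e \cap U$ form a
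connected hypergraph on $U$.
\item
For every $e \in H_U$,
$$
\sum_{B:\, e \in v(B)} \Pr(B)\exp(r^{-25}|v(B)|) \leq \exp(-p\ell/20).
$$
\end{enumerate}
\end{prop}

The assumptions imply that $r>10^5$, $\ell \geq 1$ and $p \geq 1/r$. We
first choose $U$ so that it expands, and then treat small components and
large cuts separately. Throughout the proof $M=r^8$ and $L=r^{24}$.

\subsection{An expanding set}

Give a node $z$ of degree $d(z)$ in $H$ the weight $w(z)=1+d(z)/(15\ell)$,
and let $w(S)$ denote the total weight of a set $S$. Then
\begin{equation}
\label{e22}
|S| \leq w(S), \quad \mbox{and at most $r\,w(S)$ edges intersect $S$.}
\end{equation}
The sum of the degrees is at most $2\sum_e(|e|-1)$, so (\ref{e21}) gives
\begin{equation}
\label{e23}
\sum_{e \in H}(|e|-1) \geq 5\ell\, w(N).
\end{equation}
For $x \geq 1$ define
$$
g(x)=\ell \cdot \max\left\{\sqrt x,\ \frac{\min\{x,L\}}{\log_2 L}\right\}.
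$$
The next lemma is a hypergraph variant of the familiar fact that dense
graphs contain sublinear expanders (see \cite{KSz}).

\begin{lemma}
\label{l22}
There is a set $U \subseteq N$, $|U| \geq 2$, so that for every nonempty
$S \subset U$ with $w(S) \leq w(U)/2$, at least $g(w(S))$ edges intersect
both $S$ and $U-S$.
\end{lemma}

\begin{proof}
Otherwise, starting with $N$, we can repeatedly split a set $U$ of at
least two nodes into a violating set $S$ and its complement $U-S$, until
only singletons remain. An edge $e$ intersects both parts in exactly
$|e|-1$ of the splits. Hence $\sum_e(|e|-1)$ is at most the sum of
$g(w(S))$ over the violating sets used. Charge $w(z)g(w(S))/w(S)$ to each
$z \in S$. The violating sets containing a fixed node $z$ are nested, each
has at most half the weight of the previous one, and all have weight at
least $1$. Since $g(x)/x$ is nonincreasing, the total charge of $z$ is at
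most
$$
w(z)\sum_{j \geq 0}\frac{g(2^j)}{2^j} \leq
\ell\, w(z)\left(\sum_{j \geq 0}2^{-j/2}+\frac{\log_2 L+3}{\log_2 L}\right)
<5\ell\, w(z).
$$
This contradicts (\ref{e23}).
\end{proof}

Fix such a set $U$. From now on we consider only the edges of $H_U$, and
replace each $e$ and $\omega_e$ by their intersections with $U$. The
weights are not changed. For $S \subseteq U$ let $Q(S)$ be the set of edges
that intersect both $S$ and $U-S$. For $j \in \{1,2\}$, {\em layer $j$} is
the hypergraph on $U$ consisting of the sets $\omega_e$ with $\lambda_e=j$.

The component of a node $y$ in layer $j$ can be found by the following
{\em exploration}. Let $Z$ be the component of $y$ with respect to the
sets of layer $j$ revealed so far, initially $Z=\{y\}$. While $Q(Z)$
contains an edge that has not been examined, take the first such edge $e$
in some fixed order, examine $(\omega_e,\lambda_e)$, and update $Z$.

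\subsection{Small components}

Call a nonempty set $S \subset U$ {\em small} if
$w(S) \leq \min\{L,w(U)/2\}$. For each small $S$ and each $j$, put in
$\BB$ the event $A(S,j)$ that $S$ is a component of layer $j$. It is
determined by the edges that intersect $S$, and by (\ref{e22}) there are
at most $rL=r^{25}$ of them.

\begin{claim}
\label{c23}
The probability that the component of a given node in layer $j$ is small
is at most $32r\exp(-p\ell/16)$.
\end{claim}

\begin{proof}
Given the past, each step of the exploration enlarges $Z$ with probability
at least $p/2$. Suppose it ends after $t$ steps with a small set $Z$. All
the edges of $Q(Z)$ have been examined, so by Lemma \ref{l22} we have
$t \geq \ell$ and $t \geq \ell|Z|/\log_2 L$. The number of steps that
enlarged $Z$ is therefore less than
$|Z| \leq t\log_2 L/\ell \leq pt/4$. For a fixed $t$ this has probability
at most $\exp(-pt/16)$, by Chernoff's Inequality. The sum over
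$t \geq \ell$ is at most $(32/p)\exp(-p\ell/16)$, and $1/p \leq r$.
\end{proof}

For a fixed node $y$ and a fixed $j$, the events $A(S,j)$ with $y \in S$
are pairwise disjoint. Thus the contribution of all the events $A(S,j)$ to
the sum in part 2 of the proposition is at most
\begin{equation}
\label{e24}
2 \cdot r \cdot \exp(1) \cdot 32r\exp(-p\ell/16)
\leq \tfrac12\exp(-p\ell/20).
\end{equation}

\subsection{Large cuts}

Call two nodes adjacent if some edge contains both. By Lemma \ref{l22}
this defines a connected graph on $U$. A set $S$ is a {\em large side} if
$L<w(S) \leq w(U)/2$ and both $S$ and $U-S$ are connected in this graph.
If $S$ is a large side and $m=|Q(S)|$, then the same lemma gives
\begin{equation}
\label{e25}
m>r^{12} \quad \mbox{and} \quad w(S) \leq m^2.
\end{equation}
Let $Y(S)$ be the union of the edges of $Q(S)$, and let $B(S,j)$ be the
event that the following three conditions hold.
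\begin{itemize}
\item[(a)] No set $\omega_e$ intersects both $S$ and $U-S$.
\item[(b)] At least $m/2$ edges $e \in Q(S)$ satisfy $\lambda_e \neq j$.
\item[(c)] Every node of $Y(S)$ lies in a component of layer $j$ of weight
at least $M$.
\end{itemize}

\begin{claim}
\label{c24}
If none of the events $A(S,j)$ and $B(S,j)$ occurs, then the sets
$\omega_e$ form a connected hypergraph on $U$.
\end{claim}

\begin{proof}
Suppose not. Then each layer has a component of weight at most $w(U)/2$.
As no component is small, $L<w(U)/2$, and so all components of both layers
have weight exceeding $L$. In the adjacency graph on $U$, contract each
component of the hypergraph formed by all the sets $\omega_e$. The result
is a connected graph with at least two vertices. A leaf of one of its
spanning trees defines a partition of $U$ into two connected sets, and the
lighter one, $S$, is a large side. It satisfies (a), it satisfies (c) for
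both values of $j$, and it satisfies (b) for at least one of them, a
contradiction.
\end{proof}

To estimate the probabilities of these events we count large sides by
random contractions, a method due to Karger (see \cite{KS}). Related ways
of counting cutsets and of using isoperimetric inequalities have appeared
recently in percolation theory \cite{EST}, \cite{HST}.

\begin{claim}
\label{c25}
For every edge $f$, every $m$ and every $j$,
$$
\sum_S \Pr(B(S,j)) \leq rm^2\exp(m/r^2-pm/2),
$$
where the sum is over the large sides $S$ with $f \in Q(S)$ and $|Q(S)|=m$.
\end{claim}

\begin{proof}
Condition on all the values $\lambda_e$ and on the sets of layer $j$. Call
a set $S$ in the sum {\em admissible} if it is a union of components of
layer $j$ and satisfies (b) and (c). Only for such sets can $B(S,j)$
occur. If $S$ is admissible, then each of at least $m/2$ unexposed sets
$\omega_e$ violates (a), independently, with probability at least $p$. So
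the conditional probability of $B(S,j)$ is at most $\exp(-pm/2)$, and it
suffices to show that at most $rm^2\exp(m/r^2)$ sets are admissible.

Consider the following auxiliary random process. It maintains a partition
of $U$ into {\em clusters}, initially the components of layer $j$. While
there are at least two clusters, let $Z$ be a lightest one, breaking ties
by a fixed rule. Choose a uniform edge $e \in Q(Z)$ and a uniform node of
$e-Z$, and merge $Z$ with the cluster of this node. By Lemma \ref{l22} the
number $b=|Q(Z)|$ is at least $\sqrt{w(Z)}$.

Fix an admissible $S$, and call a step {\em safe} if it merges two
clusters inside $S$ or two clusters inside $U-S$. Suppose all the steps so
far were safe and $S$ is not yet a cluster. Then $Z$ is a proper subset of
$S$ or of $U-S$, because $U-S$ is heavier than each of the clusters in
$S$. Both sides are connected, so at least one of the possible choices is
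safe. Moreover, every choice with $e \notin Q(S)$ is safe. Writing
$a=|Q(Z) \cap Q(S)|$, we conclude that the step is safe with probability
at least
\begin{equation}
\label{e26}
\max\left\{1-\frac ab,\ \frac1{br}\right\} \geq
\exp\left(-\frac{2a\ln(br)}{b}\right).
\end{equation}
Here the first term is used when $a \leq b/2$, and the second when $a>b/2$.

Consider any sequence of safe steps, up to the time $S$ becomes a cluster.
In each step charge $2\ln(br)/b$ to every pair $(e,y)$ with $e \in Q(S)$
and $y \in e \cap Z$. At least $a$ pairs are charged in the step, and at
most $mr$ pairs are ever charged. By (c) the initial cluster of such a
node $y$ has weight at least $M$, and this weight at least doubles each
time the pair is charged. Thus, after $i$ previous charges,
$b \geq 2^{i/2}r^4$. As $\ln(br)/b$ is decreasing in $b$, the sum of all
the charges is at most
$$
mr\sum_{i \geq 0}\frac{2\ln(2^{i/2}r^5)}{2^{i/2}r^4}
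\leq \frac{40m\ln r}{r^3} \leq \frac m{r^2}.
$$
So along every such sequence the product of the bounds (\ref{e26}) is at
least $\exp(-m/r^2)$. By backward induction on the steps, $S$ appears as a
cluster with probability at least $\exp(-m/r^2)$.

Finally, the clusters containing a given node form a chain, so by
(\ref{e22}) at most $m^2$ of them have weight at most $m^2$. Every
admissible set contains a node of $f$ and satisfies (\ref{e25}). Hence at
most $rm^2$ admissible sets appear in any run of the process. Taking
expectations gives the required bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p21}]
It remains to split each event $B(S,j)$ into events determined by few
edges. Put $m=|Q(S)|$. Run the exploration in layer $j$ from each node of
$Y(S)$ separately, stopping it as soon as $w(Z) \geq M$. Condition (c)
holds if and only if all these explorations reach weight $M$. By
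(\ref{e22}) each of them examines at most $rM$ edges. Let $B(S,j,F)$ be
the event that $B(S,j)$ occurs and the set of all edges examined is $F$.
The explorations run in the same way on any outcome that agrees on $F$
with an outcome in this event. The event is therefore determined by the
edges of $Q(S) \cup F$. Add all the nonempty events $B(S,j,F)$ to $\BB$.
Each of them is determined by at most $m+mr \cdot rM \leq mr^{11}$ edges.
Part 1 now follows from Claim \ref{c24}.

For part 2, call two edges {\em close} if they share a node of weight less
than $M$. Each edge is close to at most $r \cdot rM=r^{10}$ edges. When an
edge is examined, the current set $Z$ is connected and has fewer than $M$
nodes, all of weight less than $M$. Thus, if $e \in Q(S) \cup F$, then
some $f \in Q(S)$ can be reached from $e$ in at most $M$ steps between
close edges. For a given $e$ there are at most
$(r^{10}+1)^M \leq r^{11M}$ possibilities for $f$. The events $B(S,j,F)$
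partition $B(S,j)$. Hence, by Claim \ref{c25}, (\ref{e25}) and the
inequality $p \geq 1/r$, their contribution to the sum in part 2 is at most
$$
2r^{11M}\sum_{m>r^{12}} rm^2
\exp\left(\frac m{r^2}-\frac m{2r}+\frac m{r^{14}}\right)
\leq \sum_{m>r^{12}}\exp\left(-\frac m{8r}\right)
\leq \exp(-r) \leq \tfrac12\exp(-p\ell/20).
$$
Adding this to (\ref{e24}) gives part 2.
\end{proof}

\section{Connected dominating transversals}

We use the Lov\'asz Local Lemma in the following form.

\begin{lemma}
\label{l31}
Let $0<\theta \leq 1$. Consider finitely many independent random variables
and finitely many events, each event $B$ being determined by a nonempty
set $v(B)$ of the variables. Suppose that the {\em load} of every variable
$\xi$, defined as
$$
\sum_{B:\, \xi \in v(B)}\Pr(B)\exp(\theta|v(B)|),
$$
is at most $\theta/2$. Then with positive probability none of the events
occurs.
\end{lemma}

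\begin{proof}
Put $x_B=\Pr(B)\exp(\theta|v(B)|)$, so that $x_B \leq 1/2$. The product of
$1-x_{B'}$ over the events $B'$ sharing a variable with $B$ is at least
$\exp(-2\sum x_{B'}) \geq \exp(-\theta|v(B)|)$. Hence the general Local
Lemma \cite[Lemma 5.1.1]{AS} applies.
\end{proof}

Put $c=10^{11}$. Let $\Gamma$ be a paired graph with all degrees at most
$\Delta$, let $s \geq \ln \Delta$ be a positive integer, and assume that
the minimum degree of $\Gamma$ is at least $cs$.

For a union of pairs $W$, the {\em $s$-experiment on $W$} is the
following. Each pair in $W$ chooses one of its two vertices, a label in
$\{1,\ldots,20s\}$ and a coin in $\{1,2\}$, where all choices are uniform
and independent. The three choices of a pair are regarded as one variable.
Let $R$ be the set of chosen vertices with label at most $2s$. For each
subset $J$ of size $s$ of $\{1,\ldots,2s\}$, let $R_J \subseteq R$ be the
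set of chosen vertices with label in $J$. There are at most $4^s$ such
sets $J$, and each vertex of $W$ lies in a given $R_J$ with probability
$1/40$. The purpose of the labels is that in every outcome
\begin{equation}
\label{e31}
\mbox{every set of at most $s$ vertices is disjoint from some $R_J$.}
\end{equation}
Call $R$ {\em sparse} if for every vertex of $\Gamma$, at most a quarter
of its neighbors lie in pairs that intersect $R$. The first lemma below
supplies dominating sets, and the second one connects them.

\begin{lemma}
\label{l32}
If every vertex of $\Gamma$ has at least $cs$ neighbors in $W$, then with
positive probability $R$ is sparse and every $R_J$ is a dominating set of
$\Gamma$.
\end{lemma}

\begin{lemma}
\label{l33}
Let $\DD$ be a family of at most $4^s$ dominating sets of $\Gamma$.
Suppose that $(D \cup W)-X$ induces a connected subgraph for every
$D \in \DD$ and every $X \subseteq W-D$ with $|X|<cs$. Then with positive
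probability $R$ is sparse and $D \cup R_J$ induces a connected subgraph
for every $D \in \DD$ and every $J$.
\end{lemma}

\subsection{Proofs}

In both proofs we apply Lemma \ref{l31} with $\theta=\Delta^{-26}$.

\begin{proof}[Proof of Lemma \ref{l32}]
Let $v$ be a vertex of degree $d$. The number of its neighbors in pairs
that intersect $R$ is a sum of independent random variables, one for each
pair in $W$. Its expectation is at most $d/10$, and the squares of the
ranges of the summands add up to at most $2d$. By Hoeffding's Inequality
it exceeds $d/4$ with probability at most $\exp(-d/50)$. This event
depends on at most $\Delta$ pairs, and each pair is relevant for at most
$2\Delta$ vertices $v$. These events thus contribute at most
\begin{equation}
\label{e32}
6\Delta\exp(-cs/50) \leq \theta/4
\end{equation}
to each load. A pair of $W$ containing $i$ neighbors of $v$ provides a
neighbor in $R_J$ with probability $i/40$. So $v$ has no neighbor in $R_J$
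with probability at most $\exp(-cs/40)$. These events contribute at most
$6\Delta \cdot 4^s\exp(-cs/40) \leq \theta/4$ to each load, and the result
follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l33}]
Fix $D \in \DD$. We define a sequence of stages, which does not depend on
the outcome of the experiment. In each stage there is a partition $N$ of
$D$ into unions of components of $\Gamma[D]$, and its parts are called
nodes. In the first stage the nodes are the components themselves. While
$|N| \geq 2$ we proceed as follows.

Let $z$ be a node. There are no edges between $z$ and $D-z$. By the
assumption and Menger's Theorem there are $cs$ paths from $z$ to $D-z$
whose interiors are pairwise disjoint subsets of $W-D$. On each of them
let $x$ be the first interior vertex having a neighbor in $D-z$, and call
it a {\em center} of $z$. If $x$ has no neighbor in $z$, then the vertex
$u$ preceding it is also interior. It has no neighbor in $D-z$, so by
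domination it has one in $z$. In this case call $u$ the {\em leaf} of
$(x,z)$. A vertex is the leaf of at most one pair $(x,z)$, since its
neighbors in $D$ determine $z$, and the paths chosen for $z$ have disjoint
interiors.

For each center $x$, let $e_x$ consist of all nodes containing a neighbor
of $x$, together with all nodes $z$ for which $(x,z)$ has a leaf. Then
$2 \leq |e_x| \leq \Delta$, and at least one node of $e_x$ is of the first
kind. Each node lies in at least $cs$ of the sets $e_x$, and hence
$$
\sum_x(|e_x|-1) \geq \frac12\sum_x|e_x| \geq \frac{cs}{2}|N|.
$$

We next thin out this hypergraph, so that no pair of $\Gamma$ is used
twice. As an auxiliary random choice, select from each pair one vertex and
give it one of the two roles ``center'' and ``leaf'', uniformly and
independently. Keep $e_x$ only if $x$ is selected as a center, and delete
from it each node whose leaf is not selected as a leaf. A leaf is adjacent
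to its center, so the two lie in different pairs. The expected
contribution of $e_x$ to the above sum is therefore at least
$(|e_x|-1)/16$. Fix a selection for which the sum is at least $cs|N|/32$,
discard the edges of size $1$, and call the resulting hypergraph $H$. All
the centers and leaves used in $H$ lie in distinct pairs.

Apply Proposition \ref{p21} to $H$ with
$$
r=\Delta, \qquad \ell=cs/480, \qquad p=40^{-3}.
$$
Its assumptions hold, as $15\ell=cs/32 \leq \Delta$ and $p\ell \geq 3000s$.
Let $U$ be the set it provides. The partition for the next stage is
obtained by merging the nodes of $U$ into one node.

Now return to the experiment, and fix a stage and a set $J$. For
$e=e_x \in H_U$ let $\lambda_e$ be the coin of the pair of $x$. If
$x \notin R_J$ put $\omega_e=\emptyset$. Otherwise let $\omega_e$ consist
of the nodes of $e$ that contain a neighbor of $x$ or whose leaf lies in
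$R_J$. Because of the thinning, all these random variables are mutually
independent, and any two nodes of $e$ lie in $\omega_e$ with probability
at least $40^{-3}$. The proposition thus supplies a family of bad events.
Take these families for all stages, all $J$ and all $D \in \DD$.

Each node of $\omega_{e_x}$ is joined to $x$ by a path in $D \cup R_J$.
Hence, if no bad event occurs, it follows by induction on the stages that
every node is contained in a single component of $\Gamma[D \cup R_J]$. The
last node is $D$, which is dominating, so this graph is connected.

It remains to estimate the loads. Each $(\omega_e,\lambda_e)$ is
determined by at most $\Delta$ pairs, and $\theta\Delta=r^{-25}$, so part
2 of the proposition has the exponent we need. Fix $D$ and a vertex $x$.
At most $\Delta^2$ nodes contain a vertex within distance $2$ of $x$, and
their number drops in each stage in which $e_x \in H_U$. There are
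therefore at most $\Delta^2$ such stages. A pair can affect $e_x$ only if
one of its vertices is equal or adjacent to $x$, so over all stages it
affects at most $2(\Delta+1)\Delta^2 \leq 4\Delta^3$ edges. Its load is
thus at most
$$
4^s \cdot 4^s \cdot 4\Delta^3\exp(-150s) \leq \theta/4.
$$
By (\ref{e32}) the events expressing that $R$ is not sparse add at most
$\theta/4$, and Lemma \ref{l31} applies.
\end{proof}

We use each of the two lemmas twice. The first round sets aside a reserve
of pairs, from which the connectors of the second round are taken. A
reserve for connecting dominating sets is also used, in pseudorandom
graphs, in \cite{DK}.

\begin{proof}[Proof of Theorem \ref{t13}]
Put $s=k+\lceil \ln \Delta \rceil$ and $s_1=cs$. It suffices to prove the
assertion for a $2cs_1$-connected paired graph $\Gamma$. Note that every
set containing a connected dominating set induces a connected subgraph.

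Apply Lemma \ref{l32} to the $s_1$-experiment on all the vertices, and let
$R^1$ be the resulting sparse set. Then apply Lemma \ref{l33} to another
$s_1$-experiment on all the vertices, with $\DD$ consisting of the sets
$R^1_J$, to get a sparse set $R^2$. Let $W$ be the union of the pairs that
intersect $R^1 \cup R^2$, and let $W'$ be the union of the other pairs. By
sparseness, every vertex has at least half of its neighbors in $W'$. By
(\ref{e31}), every set $X$ of at most $s_1$ vertices is disjoint from one
of the sets $R^1_J \cup R^2_{J'}$. Therefore
\begin{equation}
\label{e33}
\mbox{$W-X$ contains a connected dominating set of $\Gamma$ whenever
$|X| \leq cs$.}
\end{equation}

Next apply Lemma \ref{l32} to the $s$-experiment on $W'$, obtaining
dominating sets $R^3_J \subseteq W'$. By (\ref{e33}), these sets satisfy
the assumption of Lemma \ref{l33} for the $s$-experiment on $W$. This
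gives sets $R^4_{J'} \subseteq W$ so that all the unions
$R^3_J \cup R^4_{J'}$ are connected dominating sets.

The last two experiments together choose exactly one vertex from each
pair. Let $T$ be this transversal. If $|X| \leq s$, then by (\ref{e31})
the set $T-X$ contains one of the above unions, and so it induces a
connected subgraph. Since $|T|>s \geq k$, the graph $\Gamma[T]$ is
$k$-connected.
\end{proof}

\subsection{Algorithm}

The subgraph in Corollary \ref{c12} can be found by a simple randomized
algorithm. The proofs use $\Delta$ only as an upper bound for the degrees,
so for a graph $G$ on $n$ vertices we may take $\Delta=n$. Put
$K=2c^2(k+\lceil \ln n \rceil)$, suppose that $G$ is $2K$-connected, and
compute the connectivity of its double cover $\Gamma$.

If $\Gamma$ has a separating set of size less than $K$, let $X$ be its
projection. The argument in Case 2 of Subsection 1.1 shows that $G-X$ is
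bipartite, and we proceed as in Case 1.

Otherwise, split the vertices of $G$ into two classes uniformly at random.
This is exactly the distribution of the transversal chosen by the last two
experiments above. Each of them has at most $n$ variables, all of load at
most $n^{-26}/2$. By the union bound, the edges between the two classes
form a $k$-connected spanning subgraph with probability at least
$1-n^{-25}$.

\section{Concluding remarks and open problems}

\begin{itemize}
\item
The term $\ln \Delta$ is needed in Theorem \ref{t13}, even for $k=1$. Take
$K \geq 2$ pairs, and join any two vertices lying in distinct pairs. For
each of the $2^K$ transversals $Y$ of these pairs add a new pair, and join
both its vertices to all the vertices of $Y$. The resulting paired graph
is $K$-connected and has maximum degree at most $2^{K+1}$. Any transversal
of it is disjoint from one of the sets $Y$, and hence induces a subgraph
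with an isolated vertex. This graph is not a double cover. A proof of
Thomassen's conjecture along the lines above would have to use the
symmetry that exchanges the two vertices of each pair.

\item
With four vertex classes in place of two, no dependence on $\Delta$ is
needed. This follows from a known argument (see \cite{CT}). A
$(2k-1)$-connected graph has a bipartite spanning subgraph of minimum
degree at least $k$. Add to it a minimal set $F$ of edges making it
$k$-connected. By a theorem of Mader \cite{Ma}, if the deletion of any
single edge of a cycle destroys $k$-connectivity, then the cycle has a
vertex of degree $k$. Thus $F$ is a forest, and the subgraph obtained is
$4$-colorable.

\item
For fixed $k$ it would be interesting to prove even that
$f(k,n)=o(\log n)$. At the other end, Corollary \ref{c12} raises the
problem of determining the asymptotic behavior of $f(k,n)/k$ when $k$ is
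much larger than $\log n$ and much smaller than $n$.
\end{itemize}

\end{document}
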